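\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\soft}{\mathsf{SOFT}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\diag}{\mathsf{diag}}
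\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hd}{\widehat{\beta}^{D}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\Se}{\widehat{\Sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Canonical thresholding in random design:\\ the price of unknown eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with random design and the canonical thresholding estimator of Silin and Fan, which soft-thresholds the regression coefficients along the sample principal components. We introduce an explicit function of the population eigenvalues and coefficients, the value of a minimum cut, that adds the cost of unknown eigenvectors to the classical ideal risk. For covariates with independent symmetric sub-Gaussian scores it bounds the prediction error, up to a logarithm and a tail bias, in any dimension and with no condition on the spectrum. For every Gaussian problem it is also a local minimax lower bound over all estimators. At bounded signal-to-noise ratio, a simple modification of canonical thresholding attains this lower bound within one factor $\log n$, and no adaptive procedure can avoid that factor. As an application we find the random design minimax rates, up to $\log n$, over classes of bounded joint effective dimension with polynomial spectrum. They differ from the fixed design rates. For general sub-Gaussian covariates we improve the bound of Silin and Fan term by term. The main tool is a localization inequality for sample eigenvectors that needs no spectral regularity.
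\end{abstract}

\section{Introduction and Setup}

We observe $n$ independent pairs $(x_i,y_i)\in\R^d\times\R$ from the model $y=x^\T\beta+\varepsilon$, and write the data as
\[
Y=X\beta+\varepsilon,\qquad X\in\R^{n\times d}.
\]
The covariates are centered, with an unknown covariance $\Sigma=U\Lambda U^\T$. Here $U=[u_1,\dots,u_d]$ is orthogonal, $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ and $\lambda_1\ge\dots\ge\lambda_d>0$. The \emph{prediction error} of an estimator $\tb$ and the \emph{population canonical coefficients} are
\[
\PE(\tb)=(\tb-\beta)^\T\Sigma(\tb-\beta),\qquad \theta=\Lambda^{1/2}U^\T\beta .
\]

\citet{SF} proposed Natural Canonical Thresholding (NCT), which soft-thresholds at a level $\tau$ the least squares coefficients of the standardized sample principal components. In fixed design they determined its error up to constants. Their main result for random design (Theorem 3.3 there) assumes sub-Gaussian covariates and convex decay of the eigenvalues. It gives, with probability $1-\delta$,
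\begin{equation}\label{eq:SF}
\begin{split}
\PE(\hb)\lesssim{}& \inf_{q\in[0,2]}\|\theta_{\le k}\|_q^q\,\tau^{2-q}\\
&+\|\beta\|^2\bigg(\lambda_k+\lambda_1\sqrt{\frac{\Tr[\Sigma]/\lambda_1+\log(1/\delta)}{n}}
+\epsilon_0\sum_{j\le k}\lambda_j(1+\epsilon_0j^2)\bigg),
\end{split}
\end{equation}
where $\epsilon_0=\sqrt{\log(d/\delta)/n}$ and $k$ is at most of order $n^{1/3}$. The remainder is never below $\lambda_1\|\beta\|^2/\sqrt n$. They asked whether \eqref{eq:SF} can be improved, and left minimax optimality in random design open.

Later work has concentrated on Principal Component Regression (PCR) and other estimators that are linear in $Y$. \citet{HW} bounded the error of PCR without spectral gaps. \citet{Kim} obtained nearly matching upper and lower bounds for each instance, and showed that PCR dominates all monotone spectral filters. \citet{Zhao} showed that PCR can be improved by subtracting from the sample eigenvalues the common floor created by a long spectral tail; this idea goes back to \citet{DF} and is related to negative ridge penalties \citep{TB}. When $d$ and $n$ grow proportionally, the limiting risk of PCR is known \citep{GR}, and optimal linear filters are studied by \citet{Lu} and \citet{Stark}. These results do not cover thresholding, which is nonlinear and may keep any subset of the components. To analyze it we must know how the signal is spread over individual sample eigenvectors. The available descriptions of these eigenvectors need either well-separated eigenvalues \citep{JW} or a regular spectrum in the proportional regime \citep{LP,LinPan}; see also \citet{Benigni} for deformed Wigner matrices.

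We show that one quantity governs the problem for every spectrum. Put
\begin{equation}\label{eq:R}
\kappa_{jk}=\frac{\lambda_k^2}{(\lambda_j-\lambda_k)^2},\qquad
\RR(\tau,\epsilon)=\min_{S\subseteq[d]}\bigg\{\tau^2|S|+\sum_{j=1}^d\theta_j^2\,
\min\Big(1,\ \epsilon^2\sum_{k\notin S}\kappa_{jk}\Big)\bigg\},
\end{equation}
with $\kappa_{jk}=\infty$ if $\lambda_j=\lambda_k$. For noise level $\sigma$, let $\RR_n=\RR(\sigma/\sqrt n,1/\sqrt n)$. A retained direction $j\in S$ costs $\tau^2$ and a discarded one costs $\theta_j^2$, as in the ideal risk $\sum_j\min(\tau^2,\theta_j^2)$ of \citet{DJ}. In addition, a retained direction $j$ leaks a fraction $\epsilon^2\kappa_{jk}$ of its energy into each discarded direction $k$.

Our contributions are the following.
\begin{itemize}
\item For independent symmetric scores and any spectrum, the error of NCT is bounded by $\RR(\tau,\epsilon)$ with $\epsilon^2\asymp\log (n)/n$, plus a tail bias that vanishes if $d\le cn$ (Theorem~\ref{th:main}). The proof rests on a new inequality for pairs of coordinates of a sample eigenvector (Proposition~\ref{pr:pair}).
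\item For arbitrary sub-Gaussian covariates we prove a bound that improves \eqref{eq:SF} term by term (Theorem~\ref{th:subg} and Corollary~\ref{co:subg}). The bound of Theorem~\ref{th:main} is false in that generality (Proposition~\ref{pr:counter}).
\item For every Gaussian problem, $\RR_n$ is a local minimax lower bound over all estimators (Theorem~\ref{th:lower}). At bounded signal-to-noise ratio a de-floored version of NCT attains it within a factor $\log n$ (Corollary~\ref{co:opt}), and this factor is the unavoidable price of adaptation (Proposition~\ref{pr:log}).
\item We compute the random design minimax rates, up to $\log n$, for classes of bounded joint effective dimension with polynomial spectrum (Theorem~\ref{th:rates}).
\end{itemize}
Proofs are in Appendices~\ref{S:main} and~\ref{S:add}.

We write $[k]=\{1,\dots,k\}$ and set $\lambda_j=0$ for $j>d$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|a\|_0^0$ is the number of nonzero entries of $a$. Unless stated otherwise, the constants $c,C,c_0,C_0,\dots$ and those hidden in $\lesssim$ and $\asymp$ depend only on the sub-Gaussian constant $L$ of Assumption~\ref{A:subg}.

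\section{Estimators}

Let $\Se=X^\T X/n$ and $K=XX^\T/n$. Let $\hl_1\ge\dots\ge\hl_n\ge0$ be the eigenvalues of $K$, and let $v_1,\dots,v_n$ be orthonormal eigenvectors, chosen as a measurable function of $K$. If $\hl_l>0$, then $\hu_l=X^\T v_l/(n\hl_l)^{1/2}$ is a unit eigenvector of $\Se$. The least squares canonical coefficients are
\[
\widetilde\vartheta_l=\frac{v_l^\T Y}{\sqrt n}=\vartheta_l+\xi_l,\qquad
\vartheta_l=\frac{v_l^\T X\beta}{\sqrt n},\qquad \xi_l=\frac{v_l^\T\varepsilon}{\sqrt n}.
\]
With $\soft_\tau[t]=\operatorname{sign}(t)(|t|-\tau)_+$, the NCT estimator is
\begin{equation}\label{eq:NCT}
\hb=\sum_{l:\ \hl_l>0}\hl_l^{-1/2}\,\soft_\tau[\widetilde\vartheta_l]\,\hu_l .
\end{equation}

When $d\gg n$, many small eigenvalues of $\Sigma$ can raise all the $\hl_l$ by nearly the same amount, so that \eqref{eq:NCT} shrinks too much. Following \citet{DF} and \citet{Zhao}, we subtract this floor. For a cutoff $\gamma\ge0$, the \emph{De-floored Canonical Thresholding} (DCT) estimator is
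\begin{equation}\label{eq:DCT}
\hd=\sum_{l:\ \hl_l-\hl_n>\gamma}\frac{\hl_l^{1/2}}{\hl_l-\hl_n}\,\soft_\tau[\widetilde\vartheta_l]\,\hu_l .
\end{equation}
It coincides with NCT if $d<n$ and $\gamma=0$.

\section{Theoretical properties of the NCT estimator}

Let $z=\Lambda^{-1/2}U^\T x$ be the vector of standardized scores. The first two assumptions are those of \citet{SF}.

\begin{assumption}[Sub-Weibull noise]\label{A:noise}
The noise is independent of $X$. For some $\sigma>0$ and $\alpha\in(0,2]$ we have $\Prob[|w^\T\varepsilon|\ge t]\le2\exp(-(t/\sigma)^\alpha)$ for all unit vectors $w$ and all $t>0$.
\end{assumption}

\begin{assumption}[Sub-Gaussian covariates]\label{A:subg}
$\|w^\T z\|_{\psi_2}\le L$ for all unit vectors $w$.
\end{assumption}

\begin{assumption}[Independent symmetric scores]\label{A:ind}
The coordinates of $z$ are independent and symmetrically distributed.
\end{assumption}

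\noindent Every Gaussian design satisfies the last two assumptions. In all upper bounds, $c_0$ is a sufficiently small constant, $m$ is any integer with $1\le m\le c_0n$, and $\delta\in(0,1)$ satisfies $\log(3n/\delta)\le c_0n$. We put
\[
\rho=\frac{2}{\sqrt n}\Big(\log\frac{2\min(n,d)}{\delta}\Big)^{1/\alpha},\qquad
\epsilon^2=\frac{\log(e/\delta)\log(en/\delta)}{n}.
\]
The eigenvalues beyond the $m$-th enter through two scales $\gamma_m\le\mu_m$,
\[
\mu_m=\lambda_{m+1}+\frac1n\sum_{j>m}\lambda_j,\qquad
\gamma_m^2=\lambda_{m+1}^2+\frac1n\sum_{j>m}\lambda_j^2,
\]
and two bias functions,
\[
\BB(\gamma)=\sum_{j=1}^d\theta_j^2\min\Big(1,\frac{\gamma^2}{\lambda_j^2}\Big),\qquad
\BB^+(\gamma)=\sum_{j=1}^d\theta_j^2\min\Big(\frac{\gamma}{\lambda_j},\frac{\gamma^2}{\lambda_j^2}\Big).
\]
Note that $\BB(\gamma)\le\BB^+(\gamma)\le\gamma\|\beta\|^2$. Multiplying the arguments of $\RR$, $\BB$ or $\BB^+$ by $C\ge1$ increases the value by a factor of at most $C^2$.

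\subsection{Independent scores}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{A:noise}--\ref{A:ind} hold and let $\tau\ge\sigma\rho$. With probability at least $1-3\delta$,
\[
\PE(\hb)\lesssim\RR(\tau,\epsilon)+\BB^+(\mu_m).
\]
\end{theorem}

\begin{remark}[Size of the terms]
For sub-Gaussian noise, fixed $\delta$ and $\tau=\sigma\rho$, the first term is at most of order $\RR_n\log n$. The second vanishes if $d\le m$. Repeated and clustered eigenvalues are allowed, and there is no factor $\log d$.
\end{remark}

\begin{remark}[Polynomial decay]
In the same setting let $\sigma\asymp1$, $\lambda_j\asymp j^{-a}$ and $|u_j^\T\beta|\asymp j^{-b}$, with $a>1$ and $b>1/2$. Take $m\asymp n$, and let $S$ consist of the first $Ck$ indices. The two terms are then at most of order $k\log (n)/n+k^{1-a-2b}$ and $n^{-a}$. Hence $\PE(\hb)\lesssim(\log (n)/n)^{1-1/(a+2b)}$. This is the fixed design rate, and it is faster than the $n^{-1/2}$ barrier in \eqref{eq:SF}.
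\end{remark}

The proof is based on the following fact.

\begin{proposition}[Pair inequality]\label{pr:pair}
Let Assumption~\ref{A:subg} hold and let the coordinates of $z$ be independent. Put $a_{jl}=(\hl_l/\lambda_j)^{1/2}\,u_j^\T\hu_l$. For any $j\ne k$ and any $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:pair}
(\lambda_j-\lambda_k)^2\,a_{jl}^2\,a_{kl}^2\le \frac{C\log(en/\delta)}{n}\,
\big(\lambda_j^2a_{jl}^2+\lambda_k^2a_{kl}^2\big)\quad\text{for all $l$ with $\hl_l>0$.}
\end{equation}
\end{proposition}

\noindent Thus no sample eigenvector can load heavily on two directions whose eigenvalues are far apart. The other $d-2$ eigenvalues play no role. In particular, \eqref{eq:pair} remains valid when $\hu_l$ is far from every $u_j$, or when $\hl_l$ is far from $\lambda_l$.

\subsection{General sub-Gaussian covariates}

Without independence we have a bound in terms of a smoothed version of $\theta$. For $l\le m\le d$, let $\eta_l$ be the smallest $\eta\ge\sqrt{\log(3m/\delta)/n}$ such that
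\[
\sum_{j=1}^d\frac{\lambda_j}{|\lambda_j-\lambda_l|+\eta\lambda_l}\le n\eta .
\]
For a small constant $c_1$, put
\[
\overline\theta_l^{\,2}=\sum_{j=1}^d\theta_j^2\,\frac{\eta_l^2\lambda_l^2}{(\lambda_j-\lambda_l)^2+\eta_l^2\lambda_l^2}
\quad\text{if }\eta_l\le c_1,\qquad \overline\theta_l=\infty\quad\text{otherwise}.
\]

\begin{theorem}\label{th:subg}
Let Assumptions~\ref{A:noise} and~\ref{A:subg} hold, let $m\le d$ and let $\tau\ge\sigma\rho$. With probability at least $1-3\delta$,
\[
\PE(\hb)\lesssim\sum_{l\le m}\min(\tau^2,\overline\theta_l^{\,2})+\BB^+(\mu_m).
\]
\end{theorem}

The proof of \eqref{eq:SF} uses convex decay through the inequalities
\begin{equation}\label{eq:cvx}
\sum_{j\ne l}\frac{\lambda_j}{|\lambda_j-\lambda_l|}\le A\,l\log(el),\qquad
\sum_{j\ne l}\frac{\lambda_j\lambda_l}{(\lambda_j-\lambda_l)^2}\le A\,l^2,
\end{equation}
with a constant $A$. Under the same inequalities we obtain the following.

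\begin{corollary}\label{co:subg}
In Theorem~\ref{th:subg}, suppose that \eqref{eq:cvx} holds for $l\le\min(m+1,d)$ and that $Am\log(em)\le\sqrt n$. With probability at least $1-3\delta$,
\[
\PE(\hb)\lesssim\sum_{j\le m}\min(\tau^2,\theta_j^2)
+\|\beta\|^2\bigg(\lambda_{m+1}+\frac1n\sum_{j>m}\lambda_j+\frac{A\log(3m/\delta)}{n}\max_{j\le m}j^2\lambda_j\bigg).
\]
\end{corollary}

\begin{remark}[Comparison with \eqref{eq:SF}]
Take $m=k$ and recall that \eqref{eq:SF} assumes $\Tr[\Sigma]\le n\lambda_1$. Each term above is then at most a constant times the corresponding term of \eqref{eq:SF}. The terms of order $n^{-1/2}$ have disappeared, a sum has become a maximum, and the index may reach $\sqrt n/\log n$. For $\lambda_j=j^{-a}$ with $a\ge2$, the remainder is $\|\beta\|^2/n$ up to logarithms. The corollary applies to every $\tau\ge\sigma\rho$, including the larger threshold in the second part of the theorem of \citet{SF}.
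\end{remark}

\section{Theoretical properties of the DCT estimator}

De-flooring replaces $\BB^+(\mu_m)$ by the smaller $\BB(\gamma_m)$. By the \emph{Gaussian model} we mean that $x\sim\mathcal N(0,\Sigma)$ and that $\varepsilon\sim\mathcal N(0,\sigma^2I_n)$ is independent of $X$. We write $\snr=\|\theta\|/\sigma$.

\begin{theorem}\label{th:dct}
There is a constant $C_1$ such that the following holds for all $\gamma\ge C_1\gamma_m$.
\begin{enumerate}[(i)]
\item Under Assumptions~\ref{A:noise}--\ref{A:ind} and for $\tau\ge\sigma\rho$, with probability at least $1-3\delta$,
\[
\PE(\hd)\lesssim\RR(\tau,\epsilon)+\BB(\gamma).
\]
\item In the Gaussian model and for $\tau=\sigma\sqrt{2\log(n)/n}$,
\[
\E\,\PE(\hd)\lesssim\RR_n\log n+\BB(\gamma)+\frac{\sigma^2}{n}.
\]
\end{enumerate}
\end{theorem}

The remaining bias is usually absorbed by the main term.

\begin{proposition}\label{pr:absorb}
Let $m=\lfloor c_0n\rfloor\ge1$. If $\RR_n\le\sigma^2m/(2n)$, then $\BB(\gamma_m)\lesssim\RR_n$. In all cases $\BB(\gamma_m)\lesssim(1+\snr^2)\,\RR_n$.
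\end{proposition}

\section{Minimax optimality}

Throughout this section we work in the Gaussian model, with $n\ge2$.

\subsection{A lower bound for every problem}

Fix $\Lambda$, $\theta$ and $\sigma$. Consider the problems with the same spectrum, arbitrary eigenvectors, and canonical coefficients within a factor two of the given ones:
\[
\mathcal P(\Lambda,\theta)=\big\{(U\Lambda U^\T,\ U\Lambda^{-1/2}\theta'):\ U\text{ orthogonal},\ \tfrac12|\theta_j|\le|\theta_j'|\le|\theta_j|\text{ for all }j\big\}.
\]
The \emph{local minimax risk} is $\MM_n=\inf_{\tb}\sup_{(\Sigma,\beta)\in\mathcal P(\Lambda,\theta)}\E\,\PE(\tb)$. The infimum runs over all estimators, including those that use $\Lambda$, $\theta$ and $\sigma$.

\begin{theorem}\label{th:lower}
There is an absolute constant $C_0$ such that, for all $n,d,\Lambda,\theta,\sigma$ and $m'=\lceil C_0n\rceil$,
\[
\MM_n\gtrsim\RR_n+\BB(\gamma_{m'}).
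\]
\end{theorem}

The quantities $\RR_n$ and $\BB$ do not depend on $U$ and are increasing in each $|\theta_j|$. Also, $\RR_n\ge\min(\sigma^2/n,\|\theta\|^2)$. Theorem~\ref{th:dct}(ii), Proposition~\ref{pr:absorb} and Theorem~\ref{th:lower} therefore give the following.

\begin{corollary}\label{co:opt}
Let $m=\lfloor c_0n\rfloor\ge1$, $\gamma=C_1\gamma_m$, $\tau=\sigma\sqrt{2\log(n)/n}$ and $\snr^2\ge1/n$. Suppose that $\snr^2\le\log n$ or that $\RR_n\le\sigma^2m/(2n)$. Then, for every dimension and every spectrum,
\[
\RR_n\ \lesssim\ \MM_n\ \le\ \sup_{\mathcal P(\Lambda,\theta)}\E\,\PE(\hd)\ \lesssim\ \RR_n\log n .
\]
If $d\le m$, then $\hd$ is the NCT estimator, and the conclusion holds for all $\snr^2\ge1/n$.
\end{corollary}

\begin{remark}[Arbitrary signal-to-noise ratio]\label{R:snr}
In general the tail terms in the upper and lower bounds differ only in the index, $c_0n$ against $C_0n$. Applying Theorem~\ref{th:dct}(ii) with $m=m'$ to a sample of size $\lceil m'/c_0\rceil\asymp n$ gives risk $\lesssim\MM_n\log n+\sigma^2/n$, with no condition on $\Lambda$, $\theta$ or $\sigma$.
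\end{remark}

An estimator that does not know $\theta$ cannot avoid the logarithm.

\begin{proposition}\label{pr:log}
Let $n\ge256$, $d=\lfloor\sqrt n\rfloor$ and $\Sigma=\diag(2^{-1},\dots,2^{-d})$. For every estimator $\tb$ there is a $\theta$ such that $\RR_n\le2\sigma^2/n$ and $\E\,\PE(\tb)\gtrsim\sigma^2\log (n)/n$.
\end{proposition}

\begin{remark}[Comparison with PCR]
For the same $\Sigma$, let $\theta=\sigma n^{-1/4}e_d$. Taking $S=\{d\}$ gives $\RR_n\le5\sigma^2/n$, so NCT has risk $\lesssim\sigma^2\log (n)/n$ for large $n$. By the lower bound for PCR in \citet{Kim}, PCR has risk $\gtrsim\sigma^2/\sqrt n$ at every spectral cutoff.
\end{remark}

\begin{remark}[De-flooring is needed]
For $\beta=u_j$, NCT with any $\tau\ge2\sigma\rho$ (taking $\alpha=2$) satisfies $\PE(\hb)\gtrsim\BB(\mu_{m'})$ with probability at least $1/2-\delta$. Indeed, by Lemma~\ref{L:noise}, $u_j^\T(\beta-\hb)$ is at least the squared distance from $u_j$ to the row space of $X$. Lemma~\ref{L:row} with $\pi_k=\lambda_k$ bounds this distance from below.
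\end{remark}

\subsection{Classes of bounded joint effective dimension}

\citet{SF} call $\|\theta\|_q^q/\|\theta\|^q$ the joint effective dimension. In fixed design they show that a bound $\DD$ on it, together with $\snr\ge\Sn$, gives relative error $\DD(n\Sn^2)^{q/2-1}$ up to logarithms. We now find the analogue for random design.

Let $\lambda_j=j^{-a}$ with $a\ge1$, and fix $\sigma$. Let $\mathcal Q$ consist of the problems with arbitrary $U$ for which $\theta$ is supported on $[k]$, $\|\theta\|_q^q\le\DD\|\theta\|^q$ and $\snr\ge\Sn$. Put
\[
\Psi=\min\Big\{1,\ \frac{k}{n\Sn^2},\ \frac{\DD}{(n\Sn^2)^{1-q/2}}+\Psi'\Big\},\qquad
\Psi'=\begin{cases}\DD^{1/(2-q)}\,\dfrac{k}{n\Sn},&0\le q\le1,\\[2ex]
\DD\,\Big(\dfrac{k}{n\Sn}\Big)^{2-q},&1\le q\le2.\end{cases}
\]

\begin{theorem}\label{th:rates}
Let $n\ge1/c_0$, $2\le k\le d$, $q\in[0,2]$, $\DD\ge8$ and $n^{-1/2}\le\Sn\le1$. With constants depending only on $a$,
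\[
\Psi\ \lesssim\ \inf_{\tb}\sup_{\mathcal Q}\frac{\E\,\PE(\tb)}{\PE(0)}\ \lesssim\ \Psi\log n .
\]
The upper bound is attained by the estimator of Corollary~\ref{co:opt}, which does not use $k$, $q$, $\DD$ or $\Sn$.
\end{theorem}

\begin{remark}[When the fixed design rate survives]
The term $\Psi'$ is the price of unknown eigenvectors. For $q\ge1$ it is negligible if $k\lesssim\sqrt n$. For $q=0$ it is negligible if $k\Sn\lesssim\sqrt{\DD}$. If $\Sn\asymp1$, however, then $\Psi\asymp\min(1,k/n)$ for all $q$ and $\DD$. A bound on the joint effective dimension then gives no polynomial gain at all.
\end{remark}

\section{Miscellaneous aspects}

\subsection{Tuning}

The parameters of DCT can be chosen without knowing $\sigma$ or the spectrum. Compute \eqref{eq:DCT} for all $\gamma\in\{\hl_l-\hl_n:l\in[n]\}$ and all $\tau\in\{0,|\widetilde\vartheta_1|,\dots,|\widetilde\vartheta_n|\}$. Let $\hb^{val}$ be the candidate with the smallest squared error on an independent copy of the sample.

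\begin{proposition}\label{pr:tune}
Let Assumptions~\ref{A:noise}--\ref{A:ind} hold, and put $\tau_*=2\sigma n^{-1/2}(\log(4n^2/\delta))^{1/\alpha}$. With probability at least $1-4\delta$,
\[
\PE(\hb^{val})\lesssim\RR(\tau_*,\epsilon)+\BB(\gamma_m)+\tau_*^2 .
\]
\end{proposition}

\subsection{The role of independence}

Assumption~\ref{A:ind} cannot simply be deleted from Theorem~\ref{th:main}.

\begin{proposition}\label{pr:counter}
Let $\delta=0.01$ and $\tau=\sigma\rho$. For every $C>0$ there are $n$, $m$ and a problem satisfying Assumptions~\ref{A:noise} and~\ref{A:subg}, with an absolute constant $L$, such that $\PE(\hb)>C\,(\RR(\tau,\epsilon)+\BB^+(\mu_m))$ with probability at least $0.9$.
\end{proposition}

\section{Discussion}

In fixed design the difficulty of a regression problem depends only on the sizes of its canonical coefficients. In random design it also depends on the spacing of the eigenvalues that carry them, and $\RR_n$ describes this dependence for every spectrum.

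Three questions remain open. First, the factor $\log n$ is optimal for adaptive procedures, but we determine the non-adaptive risk $\MM_n$ only up to this factor. We expect that $\MM_n\asymp\RR_n$ at bounded signal-to-noise ratio. Second, when the signal-to-noise ratio is large and the risk is at least of the order of the noise variance, our bounds may match only after a constant factor change in $n$ (Remark~\ref{R:snr}). Third, symmetry of the scores is used in a single step of the upper bound, and we do not know whether independence alone is enough.

\appendix
\section{Main proofs}\label{S:main}

Both estimators are equivariant under rotations, so in the upper bounds we take $U=I_d$. Then $X=Z\Lambda^{1/2}$, where $Z$ has columns $z_1,\dots,z_d\in\R^n$. Put $a_l=Z^\T v_l/\sqrt n$. Its entries are the $a_{jl}$ of Proposition~\ref{pr:pair}, and $\vartheta_l=a_l^\T\theta$.

We use three concentration inequalities. The first is Theorem 9 of \citet{KL}. Under Assumption~\ref{A:subg}, for any fixed matrix $T$ with $d$ columns and any $t\ge1$, with probability at least $1-e^{-t}$,
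\begin{equation}\label{eq:KL}
\|T(Z^\T Z/n-I)T^\T\|\le C(\|T\|\sqrt u+u),\qquad u=\frac{\|T\|_F^2+t\|T\|^2}{n}.
\end{equation}
In particular, for a fixed unit vector $\psi$ and $1\le p\le n$,
\begin{equation}\label{eq:vec}
\Prob\big[\tfrac12\le\|Z\psi\|^2/n\le2\big]\ge1-e^{-cn},\qquad \big\|\,\|Z\psi\|^2/n\,\big\|_{L^p}\le C .
\end{equation}
The second is the Hanson--Wright inequality \citep{RV}. If $g$ has independent centered $L$-sub-Gaussian entries of variance one, then for any fixed matrix $A$ and $u>0$,
\begin{equation}\label{eq:HW}
\Prob\big[\,|g^\T Ag-\Tr[A]|>C(\|A\|_F\sqrt u+\|A\|u)\big]\le2e^{-u}.
\end{equation}
The third concerns independent scores. For $\pi\in[0,\infty)^d$ and $t\ge1$, with probability at least $1-2e^{-tn}$,
\begin{equation}\label{eq:gram}
\Big\|\sum_j\pi_jz_jz_j^\T-\|\pi\|_1I_n\Big\|\le Ct\,(\sqrt n\,\|\pi\|+n\|\pi\|_\infty).
\end{equation}
As in \citet{BLLT}, this follows by applying \eqref{eq:HW} to $g=Z^\T w$ for each $w$ in a $1/4$-net of the unit sphere of size $9^n$. We take $c_0$ so small that all exceptional probabilities of the form $Cn^2e^{-cn}$ add up to at most $\delta$.

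\begin{lemma}\label{L:noise}
For all real $\vartheta$ and $\xi$,
\begin{equation}\label{eq:soft}
|\soft_\tau[\vartheta+\xi]-\vartheta|\le|\soft_\tau[\xi]|+2\min(\tau,|\vartheta|).
\end{equation}
Under Assumption~\ref{A:noise} and for $\tau\ge\sigma\rho$, the event $\Omega_0$ that $|\xi_l|\le\tau/2$ whenever $\hl_l>0$ has probability at least $1-\delta$. On $\Omega_0$, for these $l$, the number $\soft_\tau[\widetilde\vartheta_l]$ lies between $0$ and $\vartheta_l$.
\end{lemma}

Split the coordinates into the first $\min(m,d)$ and the rest. Write $Z=[Z_1,Z_2]$, $X=[X_1,X_2]$ and $\Lambda=\diag(\Lambda_1,\Lambda_2)$ accordingly, and let $K_i=X_iX_i^\T/n$. We treat two cases together:
\[
\text{case N: }\ \phi=0,\ \gamma=C_1\mu_m;\qquad\qquad\text{case D: }\ \phi=\hl_n,\ \gamma\ge C_1\gamma_m .
\]
Here $C_1\ge1$. In both cases put
\[
\Delta=K_2-\phi I,\qquad K_0=K-\phi I=K_1+\Delta\succeq0,\qquad \omega_l=\hl_l-\phi,\qquad\cL=\{l:\omega_l>\gamma\}.
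\]
Let $V$ and $W$ be the matrices with columns $v_l$ and $w_l=\Lambda a_l/\omega_l$ for $l\in\cL$. Let $\Omega$ be the event that
\[
\text{the singular values of }Z_1/\sqrt n\text{ lie in }[\tfrac12,2],\qquad\|\Delta\|\le\gamma/2,\qquad\|\Lambda_2Z_2^\T\|\le\sqrt n\,\gamma .
\]
Let $\Gamma\ge1$ be the smallest number such that $s_{\min}(Z_1)\ge\sqrt n/\Gamma$, $\|\Delta\|\le\Gamma\gamma$ and $\|\Lambda_2Z_2^\T\|\le\Gamma\sqrt n\,\gamma$. Thus $\Gamma\le2$ on $\Omega$.

\begin{lemma}\label{L:design}
If $C_1$ is large enough, then $\Prob[\Omega^c]\le Ce^{-cn}$. In case N this requires Assumption~\ref{A:subg}, and in case D also Assumption~\ref{A:ind}. In case D with Gaussian design, $\E\,\Gamma^{16}\le C$.
\end{lemma}

We record three deterministic consequences. Since $K_1x=Z_1(\Lambda_1Z_1^\T x)/n$, every $x\in\R^n$ satisfies
\begin{equation}\label{eq:key}
\frac{\|\Lambda Z^\T x\|}{\sqrt n}\le\Gamma\|K_1x\|+\Gamma\gamma\|x\|\le2\Gamma^2\big(\|K_0x\|+\gamma\|x\|\big).
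\end{equation}
Taking $x=\sum_{l\in\cL}t_lv_l/\omega_l$ gives the first inequality in
\begin{equation}\label{eq:W}
\|W\|\le4\Gamma^2,\qquad\qquad \|w_l\|\ge\tfrac14\ \text{ on $\Omega$, for $l\in\cL$}.
\end{equation}
The second holds because $Z_1/\sqrt n$ maps the first block of $w_l$ to $K_1v_l/\omega_l=v_l-\Delta v_l/\omega_l$, which has norm at least $1/2$. Finally, write $\theta=\theta'+\theta''$, where $\theta'$ keeps the coordinates with $\lambda_j>\gamma$. These lie in the first block, because $\gamma\ge\lambda_{m+1}$. The vector $\zeta=\sqrt n\,Z_1(Z_1^\T Z_1)^{-1}\Lambda_1^{-1}\theta'$ satisfies
\begin{equation}\label{eq:zeta}
\frac{\Lambda_1Z_1^\T\zeta}{\sqrt n}=\theta',\qquad K_1\zeta=\frac{Z\theta'}{\sqrt n},\qquad\|\zeta\|\le\Gamma\|\Lambda^{-1}\theta'\|.
\end{equation}

\subsection{Proof of Proposition~\ref{pr:pair}}

Let $G=[z_j,z_k]\in\R^{n\times2}$ and $M=K-(\lambda_jz_jz_j^\T+\lambda_kz_kz_k^\T)/n$. The matrix $M$ is independent of $G$, and we condition on it. Coordinates in $\R^n$ refer to an orthonormal eigenbasis of $M$, with eigenvalues $\nu_1,\dots,\nu_n$. Put $t=\log(en/\delta)$.

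\medskip\noindent\emph{Step 1: reformulation.}
Let $v=v_l$, $x=\hl_l$ and $y=(\lambda_ja_{jl},\lambda_ka_{kl})^\T/\sqrt n$. The eigenvector equation reads $(xI-M)v=Gy$. We may assume $y\ne0$. Let $e=y/\|y\|$, $e^\perp=(-e_2,e_1)^\T$, $g=Ge$ and $h=Ge^\perp$. Then
\begin{equation}\label{eq:ev}
(x-\nu_i)v_i=\|y\|\,g_i\ \text{ for all }i,\qquad
h^\T v=\frac{\sqrt n\,(\lambda_j-\lambda_k)a_{jl}a_{kl}}{(\lambda_j^2a_{jl}^2+\lambda_k^2a_{kl}^2)^{1/2}} .
\end{equation}
So it suffices to show that $|h^\T v|\le C\sqrt t$. Our bounds will be uniform in $x$ and $e$, so the dependence of these on $G$ does no harm.

\medskip\noindent\emph{Step 2: uniform concentration.}
For $f\in[-1,1]^n$ let $Q(f)=G^\T\diag(f)G-(\sum_if_i)I_2$. Each entry is a centered quadratic form in the $2n$ original entries of $z_j$ and $z_k$. By \eqref{eq:HW},
\begin{equation}\label{eq:Q}
\Prob\big[\|Q(f)\|>C(\|f\|\sqrt u+u)\big]\le6e^{-u}.
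\end{equation}
Let $\ell=\lceil C_2t\rceil$, with $C_2\ge1$ chosen below. If $\ell\ge n$, then \eqref{eq:Q} for the all-ones vector gives $\|h\|^2\le\|G\|^2\le C\ell$ with probability at least $1-\delta$, and we are done. Assume $\ell<n$.

For $x\in\R$, let $H=H(x)$ consist of the $\ell$ indices with the smallest $|x-\nu_i|$, ties being broken by index. Let $r=\max_{i\in H}|x-\nu_i|$. Define $b=b(x)\in[-1,1]^n$ by $b_i=r/(x-\nu_i)$ if $r>0$ and $i\notin H$, and by $b_i=0$ otherwise. Let $\mathcal F$ be the family of the vectors $\one_H$, $b$ and $(b_i^2)_i$, as $x$ ranges over $\R$.

The signs of the affine functions
\[
x\mapsto n(x-\nu_p)-s(x-\nu_i),\qquad p,i\in[n],\quad s\in\{-n,\dots,n\},
\]
divide $\R$ into at most $7n^3$ cells. On each cell the signs of the numbers $x-\nu_i$ and the ordering of their absolute values are constant. So $H$ is constant, and each $b_i$ varies by at most $1/n$. Hence $\mathcal F$ contains a $2/n$-net in the supremum norm with at most $21n^3$ points.

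Apply \eqref{eq:Q} with $u=Ct$ to this net and to the all-ones vector. If $\|f-f'\|_\infty\le2/n$, then $\|f'\|\le\|f\|+2$ and $\|Q(f)-Q(f')\|\le2(\|G\|^2+n)/n\le Ct$. Therefore, with probability at least $1-\delta$,
\begin{equation}\label{eq:unif}
\|Q(f)\|\le C_3(\|f\|\sqrt t+t)\qquad\text{for all }f\in\mathcal F,
\end{equation}
where $C_3$ does not depend on $C_2$.

\medskip\noindent\emph{Step 3: self-normalization.}
Put $N^2=\ell+\|b\|^2$. The three vectors of $\mathcal F$ attached to $x$ have norm at most $N$, and $t\le\ell/C_2$. Since $e$ and $e^\perp$ are orthonormal, for large $C_2$ the bound \eqref{eq:unif} gives
\[
\|g_H\|^2\ge\frac\ell2,\qquad\|h_H\|^2\le2\ell,\qquad
\|g_H\|^2+\sum_ib_i^2g_i^2\ge\frac{N^2}{2},\qquad
\Big|\sum_ib_ig_ih_i\Big|\le2C_3N\sqrt t .
\]
If $r=0$, then \eqref{eq:ev} forces $g_H=0$, which is impossible. So $r>0$. By \eqref{eq:ev}, $v_i=(\|y\|/r)b_ig_i$ for $i\notin H$, and $|v_i|\ge(\|y\|/r)|g_i|$ for $i\in H$. Since $\|v\|=1$, it follows that $\|y\|/r\le\sqrt2/N$. Consequently,
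\[
|h^\T v|\le\|h_H\|+\frac{\|y\|}{r}\Big|\sum_ib_ig_ih_i\Big|\le\sqrt{2\ell}+2\sqrt2\,C_3\sqrt t\le C\sqrt t .
\]
This completes the proof.

\subsection{Proof of Theorem~\ref{th:main}}

The first lemma passes from sample coefficients to population coefficients.

\begin{lemma}\label{L:select}
Let Assumptions~\ref{A:subg} and~\ref{A:ind} hold. Let $1\le p\le n$ and $\epsilon_p^2=p(p+\log n)/n$. In both cases N and D,
\[
\Big\|\one_\Omega\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)\Big\|_{L^p}\lesssim\RR(\tau,\epsilon_p).
\]
\end{lemma}

\begin{proof}
Let $S$ attain the minimum in $\RR(\tau,\epsilon_p)$, and let $J=\{j:\epsilon_p^2\sum_{k\notin S}\kappa_{jk}<1\}$. Then $\lambda_j\ne\lambda_k$ for $j\in J$ and $k\notin S$, and
\begin{equation}\label{eq:cut}
\RR(\tau,\epsilon_p)=\tau^2|S|+\|\theta_{J^c}\|^2+\epsilon_p^2\sum_{j\in J}\sum_{k\notin S}\theta_j^2\kappa_{jk},
\end{equation}
where $\theta_J$ is $\theta$ with the entries outside $J$ set to zero. Define
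\[
\widehat S=\Big\{l\in\cL:\sum_{k\in S}w_{kl}^2\ge\tfrac1{32}\Big\},\qquad
\Xi=\one_\Omega\sum_{l\in\cL\setminus\widehat S}(a_l^\T\theta_J)^2 .
\]
On $\Omega$, every row of $W$ has bounded norm by \eqref{eq:W}, so $|\widehat S|\lesssim|S|$. By Bessel's inequality,
\begin{equation}\label{eq:three}
\one_\Omega\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)\le C\tau^2|S|+\frac{2\|Z\theta_{J^c}\|^2}{n}+2\Xi .
\end{equation}
The middle term is controlled by \eqref{eq:vec}. It remains to bound $\Xi$.

Let $T_{jk}$ be the smallest nonnegative number that can replace $C\log(en/\delta)$ in \eqref{eq:pair}. Proposition~\ref{pr:pair} holds for all $\delta\in(0,1)$, so $\|T_{jk}\|_{L^p}\lesssim p+\log n$. Multiplying that inequality by $\kappa_{jk}/\omega_l^2$ gives
\[
a_{jl}^2w_{kl}^2\le\frac{T_{jk}\,\kappa_{jk}}{n}\,(w_{jl}^2+w_{kl}^2).
\]
On $\Omega$, each $l\in\cL\setminus\widehat S$ has $\sum_{k\notin S}w_{kl}^2\ge1/32$ by \eqref{eq:W}. Using the bound on the rows of $W$ again, we get for $j\in J$
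\begin{equation}\label{eq:leak}
\sum_{l\in\cL\setminus\widehat S}a_{jl}^2\le32\sum_{k\notin S}\sum_{l\in\cL}a_{jl}^2w_{kl}^2\lesssim\frac1n\sum_{k\notin S}T_{jk}\,\kappa_{jk}.
\end{equation}

Now multiply the columns $z_j$ by independent random signs $s_j$. By Assumption~\ref{A:ind} this preserves the law of $Z$. It leaves $K$, the $v_l$, $\cL$, $\Omega$ and $\widehat S$ unchanged, and replaces $a_{jl}$ by $s_ja_{jl}$. The Khintchine--Kahane inequality states that $\E\|\sum_js_jb_j\|^{2p}\le(Cp\sum_j\|b_j\|^2)^p$ for fixed Euclidean vectors $b_j$. Applying it conditionally on $Z$, and then using \eqref{eq:leak}, we obtain
\[
\|\Xi\|_{L^p}\lesssim p\,\Big\|\one_\Omega\sum_{j\in J}\theta_j^2\sum_{l\in\cL\setminus\widehat S}a_{jl}^2\Big\|_{L^p}
\lesssim\epsilon_p^2\sum_{j\in J}\sum_{k\notin S}\theta_j^2\kappa_{jk}.
\]
Comparing \eqref{eq:three} with \eqref{eq:cut} finishes the proof.
\end{proof}

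The second lemma uses a change of norm of the kind found in \citet{HW}. It does not need independence.

\begin{lemma}\label{L:reduce}
In case N, on $\Omega\cap\Omega_0$, we have $\cL\subseteq[m]$ and
\[
\PE(\hb)\lesssim\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)+\BB^+(\gamma).
\]
\end{lemma}

\begin{proof}
Since $K_1$ has rank at most $m$, we have $\hl_{m+1}\le\|K_2\|\le\gamma/2$. Hence $\cL\subseteq[m]$. For any $h=(h_1,h_2)\in\R^d$,
\[
\|\Lambda^{1/2}h\|\le\frac{2\|X_1h_1\|}{\sqrt n}+\sqrt\gamma\,\|h\|\le\frac{2\|Xh\|}{\sqrt n}+3\sqrt\gamma\,\|h\| .
\]
Take $h=\hb-\beta$, and let $\widehat P$ be the spectral projector of $\Se$ for the interval $[0,\gamma]$. By Lemma~\ref{L:noise}, $\|\widehat Ph\|\le\|\widehat P\beta\|$ and $\hl_l(\hu_l^\T h)^2\le4\min(\tau^2,\vartheta_l^2)$. Hence
\[
\PE(\hb)\lesssim h^\T(\Se+\gamma I)h\lesssim\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)+\gamma\|\widehat P\beta\|^2 .
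\]
By \eqref{eq:zeta}, $\Lambda^{-1/2}\theta'=X^\T\zeta/\sqrt n-(0,X_2^\T\zeta)/\sqrt n$. Both $\widehat PX^\T$ and $X_2^\T$ have norm at most $\sqrt{n\gamma}$, so $\|\widehat P\Lambda^{-1/2}\theta'\|\le2\sqrt\gamma\,\|\zeta\|$. Therefore
\[
\gamma\|\widehat P\beta\|^2\lesssim\gamma^2\|\Lambda^{-1}\theta'\|^2+\gamma\|\Lambda^{-1/2}\theta''\|^2=\BB^+(\gamma).\qedhere
\]
\end{proof}

To prove Theorem~\ref{th:main}, take $p=\log(e/\delta)$ in Lemma~\ref{L:select}, so that $\epsilon_p=\epsilon$. By Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:hp}
\one_\Omega\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)\lesssim\RR(\tau,\epsilon).
\end{equation}
The theorem follows from \eqref{eq:hp} and Lemmas~\ref{L:noise}, \ref{L:design} and~\ref{L:reduce}.

\subsection{Proof of Theorem~\ref{th:subg}}

By Lemmas~\ref{L:noise}, \ref{L:design} and~\ref{L:reduce}, it suffices to show for each $l\le m$ with $\eta_l\le c_1$ that $|\vartheta_l|\lesssim\overline\theta_l$ with probability at least $1-\delta/m-2e^{-cn}$. We may assume $\theta\neq0$. We use weighted perturbation matrices, as do \citet{RW}. Put $\eta=\eta_l/c_1\le1$ and
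\[
D=\diag(|\lambda_j-\lambda_l|+\eta\lambda_l),\qquad T=\Lambda^{1/2}D^{-1/2},\qquad E=Z^\T Z/n-I,\qquad\psi=D^{-1}\theta .
\]
Let $\Pi$ be a diagonal matrix of signs such that $D=\eta\lambda_lI+\Pi(\Lambda-\lambda_lI)$.

We have $\|T\|^2\le1/\eta$ and $\|T\|_F^2\le n\eta_l$. Append the row $\eta^{-1/2}(\Pi\psi)^\T/\|\psi\|$ to $T$, and apply \eqref{eq:KL} with $t=\log(3m/\delta)\le n\eta_l^2$. The enlarged matrix has squared norm at most $2/\eta$, and $u\le4\eta_l$. The right side of \eqref{eq:KL} is thus at most $C(\sqrt{8c_1}+4c_1)$, which is below $1/8$ for small $c_1$. Using also \eqref{eq:vec}, we have with the required probability
\[
\|TET\|\le\tfrac18,\qquad\|TE\Pi\psi\|\le\tfrac18\sqrt\eta\,\|\psi\|,\qquad\max(\|Z\psi\|,\|Z\Pi\psi\|)\le2\sqrt n\,\|\psi\| .
\]

Since $\Se-\Lambda=D^{1/2}TETD^{1/2}$, we have $\Lambda-D/8\preceq\Se\preceq\Lambda+D/8$. The diagonal entries of $\Lambda\pm D/8$ are still nonincreasing, so $|\hl_l-\lambda_l|\le\eta\lambda_l/8$. The equation $(\Lambda-\lambda_lI)\hu_l=(\hl_l-\lambda_l)\hu_l-(\Se-\Lambda)\hu_l$ then gives
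\[
\hu_l^\T D\hu_l\le\tfrac98\eta\lambda_l+\tfrac18\hu_l^\T D\hu_l,\qquad\text{so}\qquad\|D^{1/2}\hu_l\|^2\le\tfrac97\eta\lambda_l .
\]
Next, $(I+E)\Lambda a_l=\hl_la_l$ and $\Lambda a_l=\hl_l^{1/2}TD^{1/2}\hu_l$. Hence
\[
\vartheta_l=\psi^\T Da_l=\eta\lambda_l\,\psi^\T a_l+(\hl_l-\lambda_l)(\Pi\psi)^\T a_l-\hl_l^{1/2}(TE\Pi\psi)^\T D^{1/2}\hu_l .
\]
Since $|w^\T a_l|\le\|Zw\|/\sqrt n$ for every $w$, each of the three terms is $\lesssim\eta\lambda_l\|\psi\|\lesssim\overline\theta_l$ in absolute value. This completes the proof.

\subsection{Proof of Theorem~\ref{th:dct}}

We are in case D. Let $s=(\soft_\tau[\widetilde\vartheta_l]-\vartheta_l)_{l\in\cL}$. Since $\hl_l^{1/2}\Lambda^{1/2}\hu_l=\Lambda a_l$,
\[
\Lambda^{1/2}(\hd-\beta)=Ws+\Big(\frac{WV^\T Z\theta''}{\sqrt n}-\theta''\Big)+\Big(\frac{WV^\T Z\theta'}{\sqrt n}-\theta'\Big).
\]
Let $P=I-VV^\T$. Then $\|K_0P\|\le\gamma$ and $WV^\T K_0=\Lambda Z^\T(I-P)/\sqrt n$. By \eqref{eq:zeta}, the last bracket equals
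\[
WV^\T(K_0-\Delta)\zeta-\theta'=\frac{(0,\Lambda_2Z_2^\T\zeta)}{\sqrt n}-\frac{\Lambda Z^\T P\zeta}{\sqrt n}-WV^\T\Delta\zeta .
\]
By \eqref{eq:key} and \eqref{eq:W}, its norm is at most $9\Gamma^3\gamma\|\zeta\|\le9\Gamma^4\gamma\|\Lambda^{-1}\theta'\|$. Since $\BB(\gamma)=\gamma^2\|\Lambda^{-1}\theta'\|^2+\|\theta''\|^2$, we conclude that
\begin{equation}\label{eq:det}
\PE(\hd)\lesssim\Gamma^8\Big(\|s\|^2+\frac{\|Z\theta''\|^2}{n}+\BB(\gamma)\Big).
\end{equation}

(i) On $\Omega\cap\Omega_0$ we have $\Gamma\le2$ and $\|s\|^2\le4\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)$. Now use \eqref{eq:vec} and \eqref{eq:hp}, which also holds in case D.

(ii) Given $X$, we have $\xi_l\sim\mathcal N(0,\sigma^2/n)$. A standard normal $g$ satisfies $\E(|g|-t)_+^2\le e^{-t^2/2}$, so $\E[\soft_\tau[\xi_l]^2\mid X]\le\sigma^2/n^2$. By \eqref{eq:soft},
\[
\E[\|s\|^2\mid X]\lesssim\frac{\sigma^2}{n}+\one_\Omega\sum_{l\in\cL}\min(\tau^2,\vartheta_l^2)+\one_{\Omega^c}\,n\tau^2 .
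\]
Insert this into \eqref{eq:det}. By Lemma~\ref{L:select} with $p=1$, the middle term contributes at most $C\,\RR(\tau,\epsilon_1)\lesssim\RR_n\log n$. By Lemma~\ref{L:design}, \eqref{eq:vec} and the Cauchy--Schwarz inequality, all other terms contribute at most $C(\sigma^2/n+e^{-cn}n\tau^2+\BB(\gamma))$. Since $e^{-cn}n\tau^2\lesssim\sigma^2/n$, the proof is complete.

\subsection{Proof of Theorem~\ref{th:lower}}

Put $\tau_0=\sigma/\sqrt n$.

\medskip\noindent\emph{Step 1: the ideal risk.}
Fix $U=I$. Let each $|\theta_j'|$ take the two values $|\theta_j|$ and $|\theta_j|-\frac12\min(|\theta_j|,\tau_0)$, with the sign of $\theta_j$. Neighboring vertices of this hypercube have Kullback--Leibler divergence at most $n(\tau_0/2)^2/(2\sigma^2)=1/8$. Assouad's lemma \citep[Theorem 2.12]{Tsy} gives
\begin{equation}\label{eq:assouad}
\MM_n\gtrsim\sum_j\min(\tau_0^2,\theta_j^2).
\end{equation}

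\medskip\noindent\emph{Step 2: a flow.}
Consider a network with a source, a sink, and a left and a right copy of $[d]$. The edge from the source to the left node $j$ has capacity $\theta_j^2$. The edge from the left node $j$ to the right node $k$ has capacity $\theta_j^2\kappa_{jk}/n$, where $0\cdot\infty=0$. The edge from the right node $k$ to the sink has capacity $\tau_0^2$.

A cut whose source side contains the left set $J$ and the right set $S$ has capacity
\[
\tau_0^2|S|+\sum_{j\notin J}\theta_j^2+\frac1n\sum_{j\in J}\sum_{k\notin S}\theta_j^2\kappa_{jk}.
\]
The minimum over $J$ and $S$ is $\RR_n$. By the max-flow min-cut theorem, there are $f_{jk}\ge0$ with
\begin{equation}\label{eq:flow}
\sum_{j,k}f_{jk}=\RR_n,\qquad f_{jk}\le\frac{\theta_j^2\kappa_{jk}}{n},\qquad\sum_kf_{jk}\le\theta_j^2,\qquad\sum_jf_{jk}\le\tau_0^2 .
\end{equation}
Set $f_{jk}$ to zero whenever $j=k$ or $|\theta_k|>\tau_0$. This keeps the three inequalities and removes a total of at most $\sum_k\min(\tau_0^2,\theta_k^2)$. For the remaining flow let $F_k=\sum_jf_{jk}$ and $F=\sum_kF_k$. In view of \eqref{eq:assouad}, the bound $\MM_n\gtrsim\RR_n$ will follow from $\MM_n\gtrsim F$. In Step 3, sums over $j$ run over the indices with $\theta_j\ne0$.

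\medskip\noindent\emph{Step 3: rotations.}
We adapt the equivariant van Trees argument of \citet{Wahl}, who obtained lower bounds for principal subspaces in terms of doubly substochastic matrices. Let $b=\Lambda^{-1/2}\theta$. Draw $U$ from the Haar measure on the orthogonal group, and let $p_U$ be the density of the data under $(\Sigma,\beta)=(U\Lambda U^\T,Ub)$. Let $\tb$ be the Bayes estimator, put $h=\Lambda^{1/2}(U^\T\tb-b)$, and let $r=\E\|h\|^2\le\MM_n$ be the Bayes risk.

For an antisymmetric matrix $A$, let $s_A$ be the derivative of $\log p_{U\exp(tA)}$ at $t=0$. This score has mean zero. It is the sum of the scores of $X$ and of $Y$ given $X$, which are orthogonal. In the frame of $U$, the covariance has derivative $A\Lambda-\Lambda A$ and the regression vector has derivative $Ab$. The Gaussian formulas for the Fisher information give
\begin{equation}\label{eq:fisher}
\E s_A^2=n\sum_{i<i'}A_{ii'}^2\frac{(\lambda_i-\lambda_{i'})^2}{\lambda_i\lambda_{i'}}+\frac{\|\Lambda^{1/2}Ab\|^2}{\tau_0^2}.
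\end{equation}
For fixed data, the derivative of the smooth function $U\mapsto(U^\T\tb)_k\,p_U$ along $U\exp(tA)$ has zero Haar integral. We may integrate this over the data, because $\tb$ and $s_A$ are square integrable. The result is $\E[(U^\T\tb)_k\,s_A]=\E(AU^\T\tb)_k$, that is,
\begin{equation}\label{eq:ibp}
\lambda_k^{-1/2}\,\E[h_ks_A]=(Ab)_k+\E(A\Lambda^{-1/2}h)_k .
\end{equation}

Choose $A_k=e_kg_k^\T-g_ke_k^\T$, where $g_k=\sum_j(f_{jk}/b_j)e_j$. Note that $g_k\perp e_k$ and $A_kb=F_ke_k-b_kg_k$. Summing \eqref{eq:ibp} over $k$ gives
\begin{equation}\label{eq:F}
F=\sum_k\lambda_k^{-1/2}\,\E[h_ks_{A_k}]-\sum_j\frac{\sum_kf_{jk}}{\theta_j}\,\E h_j .
\end{equation}
By \eqref{eq:fisher},
\[
\frac{\E s_{A_k}^2}{\lambda_k}=\sum_j\frac{nf_{jk}^2}{\theta_j^2\kappa_{jk}}+\frac{F_k^2}{\tau_0^2}
+\frac{\theta_k^2}{\tau_0^2}\sum_jf_{jk}\,\frac{\lambda_j^2f_{jk}}{\lambda_k^2\theta_j^2}.
\]
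By \eqref{eq:flow}, each of the first two terms is at most $F_k$. In the third, $\theta_k^2\le\tau_0^2$ unless $F_k=0$. Moreover,
\[
\frac{\lambda_j^2f_{jk}}{\lambda_k^2\theta_j^2}\le\frac{\lambda_j^2}{\lambda_k^2}\min(1,\kappa_{jk})\le4,
\]
as is seen by separating the cases $\lambda_j\le2\lambda_k$ and $\lambda_j>2\lambda_k$. Hence $\E s_{A_k}^2/\lambda_k\le6F_k$. Also $\sum_j(\sum_kf_{jk})^2/\theta_j^2\le F$ by \eqref{eq:flow}. The Cauchy--Schwarz inequality in \eqref{eq:F} now yields $F\le\sqrt{6Fr}+\sqrt{Fr}$. So $r\ge F/12$, and $\MM_n\gtrsim\RR_n$.

\medskip\noindent\emph{Step 4: the row space.}
The Bayes estimator is the unique minimizer of the posterior risk, which is a strictly convex quadratic. Let $O$ be the reflection that fixes the row space of $X$ and negates its orthogonal complement. The posterior is invariant under $U\mapsto OU$, so $O\tb=\tb$. Thus $\tb$ lies in the row space of $X=Z\Lambda^{1/2}U^\T$, and $\Lambda^{1/2}U^\T\tb$ lies in the range of $\Lambda Z^\T$.

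Let $P$ project onto the orthogonal complement of that range. Sign symmetry of the columns of $Z$ makes $\E P$ diagonal. Therefore $r\ge\E\|P\theta\|^2=\sum_j\theta_j^2\,\E\|Pe_j\|^2$. The following lemma, with $\pi_j=\lambda_j^2$, gives $r\gtrsim\BB(\gamma_{m'})$ and completes the proof.

\begin{lemma}\label{L:row}
Let $Z$ be Gaussian and $\pi_1\ge\dots\ge\pi_d>0$, with $\pi_k=0$ for $k>d$. If $C_0$ is large enough, then for each $j\in[d]$, with probability at least $1/2$,
\[
\operatorname{dist}\big(e_j,\operatorname{range}(\diag(\pi)^{1/2}Z^\T)\big)^2\gtrsim
\min\bigg(1,\ \frac{\pi_{m'+1}+n^{-1}\sum_{k>m'}\pi_k}{\pi_j}\bigg).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:rates}}

By scaling, let $\sigma=1/\Sn$, so that $\|\theta\|\ge1$ on $\mathcal Q$. Put $\tau_0=1/(\Sn\sqrt n)\le1$ and $\nu=k/(n\Sn)$. Then $\Psi=\min(1,k\tau_0^2,\DD\tau_0^{2-q}+\Psi')\ge\tau_0^2$. We have $\kappa_{jl}=(1-(l/j)^a)^{-2}\le j^2/(l-j)^2$, with a matching lower bound up to a constant when $j\le l\le2j$.

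\medskip\noindent\emph{Upper bound.}
Rescaling $\theta$ to unit norm does not decrease $\RR_n/\|\theta\|^2$ and does not change $\BB/\|\theta\|^2$. By Theorem~\ref{th:dct}(ii) and Proposition~\ref{pr:absorb}, it therefore suffices to prove $\RR_n\lesssim\Psi$ when $\|\theta\|=1$.

The choice $S=\varnothing$ gives $\RR_n\le1$. The choice $S=[2k]\cap[d]$ gives $\RR_n\le2k\tau_0^2+k/n\le3k\tau_0^2$. Now let $S$ contain, for each $j$ with $|\theta_j|>\tau_0$, all indices within distance $b_j=\lfloor k\Sn|\theta_j|\rfloor$ of $j$. Such a $j$ costs at most
\[
(2b_j+1)\tau_0^2+\frac{C\theta_j^2k^2}{n(b_j+1)}\lesssim\tau_0^2+\nu|\theta_j| .
\]
Dropping the window whenever its cost exceeds $\theta_j^2$, we obtain
\[
\RR_n\lesssim\sum_j\min(\theta_j^2,\tau_0^2)+\sum_j\min(\theta_j^2,\nu|\theta_j|).
\]
The first sum is at most $\DD\tau_0^{2-q}$. For $q\ge1$, the second is at most $\DD\nu^{2-q}$. For $q\le1$, it is at most $\nu\|\theta\|_1\le\nu\DD^{1/(2-q)}$ by H\"older's inequality.

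\medskip\noindent\emph{Lower bound.}
For $u\in[\tau_0,1]$ let
\[
s=\big\lfloor\min(k/2,\ u^{-2},\ \DD u^{-q}/2)\big\rfloor\ge1,\qquad
b=\min\big(\lfloor k/(2s)\rfloor,\ \max(1,\lfloor k\Sn u\rfloor)\big).
\]
Choose $s$ disjoint blocks of $b$ consecutive indices in $(k/2,k]$. Let $\theta_j=u$ at the first index of each block, let $\theta_1=2$, and let all other entries vanish. Every $\theta'$ allowed in $\mathcal P(\Lambda,\theta)$ has $1\le\|\theta'\|^2\le5$ and $\|\theta'\|_q^q\le4+\DD/2\le\DD$. Hence $\mathcal P(\Lambda,\theta)\subseteq\mathcal Q$. By Theorem~\ref{th:lower}, the minimax relative error is $\gtrsim\RR_n$.

Fix $S$ and a block with first index $j$. If $j\notin S$, the block costs $u^2$ in \eqref{eq:R}. If $S$ contains at least half of the block, it costs at least $b\tau_0^2/2$. Otherwise $2\le b\le k\Sn u$, and the leakage from $j$ into the rest of the block costs at least $u^2\min(1,ck^2/(nb))\gtrsim\min(u^2,b\tau_0^2)$. With $\chi(u)=\min(u^2,\tau_0^2+\nu u)\ge\tau_0^2$, it follows that
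\[
\RR_n\gtrsim s\min(u^2,b\tau_0^2)\gtrsim\min\big\{k\tau_0^2,\ \min(u^{-2},\DD u^{-q})\,\chi(u)\big\}.
\]
The choice $u=\tau_0$ gives $\min(k\tau_0^2,1,\DD\tau_0^{2-q})$. Next take $u=\min(1,\nu)$ if $q\ge1$, and $u=\DD^{-1/(2-q)}$ if $q<1$. If this $u$ is at least $\tau_0$, it gives $\min(k\tau_0^2,1,\Psi')$. If it is smaller than $\tau_0$, then $\DD\tau_0^{2-q}\ge\min(1,\Psi')$, and the first choice suffices. In all cases we obtain a lower bound of order $\Psi$.

\section{Additional proofs}\label{S:add}

\subsection{Proof of Corollary~\ref{co:subg}}

Let $t=\log(3m/\delta)$ and $\eta=2\sqrt{t/n}$. The sum defining $\eta_l$ is at most $Al\log(el)+1/\eta\le n\eta$. So $\eta_l\le2\sqrt{t/n}\le c_1$, provided $c_0$ is small. Using $\theta_j^2=\lambda_j(u_j^\T\beta)^2$, we get
\[
\sum_{l\le m}\min(\tau^2,\overline\theta_l^{\,2})\le\sum_{l\le m}\min(\tau^2,\theta_l^2)
+\frac{4t}{n}\|\beta\|^2\max_{j\in[d]}\sum_{l\le m,\,l\ne j}\lambda_j\kappa_{jl}.
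\]
We have $\kappa_{jl}\le\lambda_j\lambda_l/(\lambda_j-\lambda_l)^2+\lambda_l/|\lambda_j-\lambda_l|$. So by \eqref{eq:cvx}, the last sum is at most $2Aj^2\lambda_j$ for $j\le m+1$. For $j>m+1$ it is at most its value at $j=m+1$. Finally, $(m+1)^2\lambda_{m+1}\le4m^2\lambda_m$ and $\BB^+(\mu_m)\le\mu_m\|\beta\|^2$.

\subsection{Proof of Proposition~\ref{pr:absorb}}

We may assume $d>m$. If $\RR_n\le\sigma^2m/(2n)$, then the optimal $S$ has $|S|\le m/2$. Since $\kappa_{jk}\ge\min(1,\lambda_k^2/\lambda_j^2)$, which is nonincreasing in $k$,
\[
\frac1n\sum_{k\notin S}\kappa_{jk}\ge\frac1n\sum_{k>m/2}\min\Big(1,\frac{\lambda_k^2}{\lambda_j^2}\Big)\ge\frac{m}{2n}\min\Big(1,\frac{\gamma_m^2}{\lambda_j^2}\Big).
\]
For the last step, use $\lambda_k\ge\lambda_{m+1}$ for $m/2<k\le m$, and separate the cases $\lambda_j\le\lambda_{m+1}$ and $\lambda_j>\lambda_{m+1}$. Hence $\RR_n\gtrsim\BB(\gamma_m)$. If instead $\RR_n>\sigma^2m/(2n)$, then $\BB(\gamma_m)\le\snr^2\sigma^2\lesssim\snr^2\,\RR_n$.

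\subsection{Proof of Proposition~\ref{pr:log}}

This is the classical cost of adaptation \citep{DJ}. Consider $\theta=he_j$ for $j\in[d]$, where $h^2=\sigma^2\log(d)/(4n)$. Here $\kappa_{jk}\le4$ for $j\ne k$, so $S=\{j\}$ gives $\RR_n\le\sigma^2/n+4dh^2/n\le2\sigma^2/n$. The pairwise Kullback--Leibler divergences equal $\log(d)/4$, and the pairwise squared distances equal $2h^2$. Since $d\ge16$, Fano's inequality shows that one of these problems has $\E\,\PE(\tb)\ge h^2/4$.

\subsection{Proof of Proposition~\ref{pr:tune}}

The largest candidate cutoff not exceeding $C_1\gamma_m$ gives the same set $\cL$ as $C_1\gamma_m$. The largest candidate threshold not exceeding $\tau_*$ sets the same coordinates to zero as $\tau_*$. Let $b^*$ be the candidate with these two parameters. Suppose that $|\xi_l|\le\tau_*/2$. A coordinate set to zero has error $|\vartheta_l|\le3\tau_*/2$. Any other coordinate has error at most $3\tau_*/2\le3|\vartheta_l|$. So \eqref{eq:det} and \eqref{eq:hp} give $\PE(b^*)\lesssim\RR(\tau_*,\epsilon)+\BB(\gamma_m)$, outside an event of probability $2\delta+Ce^{-cn}$.

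Condition on the first sample. Let $X'$ and $\varepsilon'$ belong to the second one, and put $\|b\|_n=\|X'b\|/\sqrt n$. There are at most $2n^2$ candidates. Outside an event of probability $\delta+2n^2e^{-cn}$, every candidate $b$ satisfies $\|b-\beta\|_n^2\asymp\PE(b)$ and $2|\varepsilon'^\T X'(b-b^*)|/n\le\tau_*\|b-b^*\|_n$. The definition of $\hb^{val}$ then gives
\[
\|\hb^{val}-\beta\|_n^2\le\|b^*-\beta\|_n^2+\tau_*\|\hb^{val}-b^*\|_n .
\]
Therefore $\PE(\hb^{val})\lesssim\PE(b^*)+\tau_*^2$.

\subsection{Proof of Proposition~\ref{pr:counter}}

Let $m$ be a power of two. Let $B$ be a symmetric $m\times m$ matrix with distinct eigenvalues in $[-\frac12,\frac12]$, whose eigenvectors have all entries equal to $\pm m^{-1/2}$. Put
\[
z=\big((I+sB)^{1/2}g,\ (1+s)^{1/2}g'\big)\in\R^{m+N},
\]
where $s$ is a random sign and $g,g'$ are standard Gaussian vectors, all independent. This vector is isotropic and sub-Gaussian with an absolute constant. For a small $\mu>0$, let $\Lambda_1$ have distinct entries in $[1,1+\mu^2]$, and let $\Lambda_2=(n\mu/N)I_N$. Take $\theta=e_1$, and scale Gaussian noise so that $\tau=3/\sqrt m$.

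Let $N\to\infty$ and then $n\to\infty$. The choice $S=\{1\}$ gives
\[
\RR(\tau,\epsilon)+\BB^+(\mu_m)\le9/m+\mu^2+o(1).
\]
Let $\Pi$ be the diagonal matrix of the $n$ signs. By the law of large numbers, $K_2\to\mu(I+\Pi)$ in the first limit. In the second, $Z_1^\T Z_1/n\to I$ and $Z_1^\T\Pi Z_1/n\to B$. Put $Q=Z_1(Z_1^\T Z_1)^{-1/2}$. With probability tending to one, in operator norm,
\[
K-\mu I=QQ^\T+\mu\Pi+O(\mu^2),\qquad Q^\T\Pi Q=B+O(\mu),\qquad Z_1/\sqrt n=Q+O(\mu).
\]

So $K-\mu I$ has $m$ eigenvalues $1+O(\mu)$, and the others are $O(\mu)$. For $l>m$, the eigenvector equation gives $\|Q^\T v_l\|=O(\mu)$. For $l\le m$, it gives $\|v_l-QQ^\T v_l\|=O(\mu)$, and then $\|(B-x_lI)Q^\T v_l\|=O(\mu)$ for some real $x_l$. Hence $Q^\T v_l$ is within $C_B\mu$ of a unit eigenvector of $B$, where $C_B$ depends only on $B$.

For small $\mu$ we thus have $|\vartheta_l|\le\frac32m^{-1/2}=\tau/2$ for all $l$. On $\Omega_0$ it follows that $\hb=0$ and $\PE(\hb)=1$. It remains to take $m$ large and then $\mu$ small.

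\subsection{Proof of Lemma~\ref{L:noise}}

The function $\soft_\tau$ is $1$-Lipschitz, so the left side of \eqref{eq:soft} is at most $|\soft_\tau[\xi]|+2|\vartheta|$. It is also at most $|\xi|+\tau\le|\soft_\tau[\xi]|+2\tau$. The bound on $\Prob[\Omega_0]$ is a union bound over at most $\min(n,d)$ indices, conditionally on $X$. Finally, if $\vartheta\ge0$ and $|\xi|\le\tau$, then $-\tau\le\vartheta+\xi\le\vartheta+\tau$, so $0\le\soft_\tau[\vartheta+\xi]\le\vartheta$. The case $\vartheta\le0$ is symmetric.

\subsection{Proof of Lemma~\ref{L:design}}

The condition on $Z_1$ follows from \eqref{eq:KL} with $T=[I,0]$ and $t=cn$. In case N, \eqref{eq:KL} with $T=[0,\Lambda_2^{1/2}]$ and $t=n$ gives $\|K_2\|\le C\mu_m$. Moreover, $\|\Lambda_2Z_2^\T\|^2/n\le\lambda_{m+1}\|K_2\|$. This settles case N.

In case D, we have $K\succeq K_2$, and $K_1$ has a nontrivial kernel. So $\hl_n$ lies between the extreme eigenvalues of $K_2$, and $\|\Delta\|\le2\|K_2-n^{-1}\Tr[\Lambda_2]I\|$. Apply \eqref{eq:gram} with the weights $\lambda_j\one\{j>m\}$ and $\lambda_j^2\one\{j>m\}$. For all $t\ge1$, with probability at least $1-4e^{-tn}$,
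\[
\|\Delta\|\le Ct\gamma_m,\qquad\|\Lambda_2Z_2^\T\|^2/n\le Ct\gamma_m^2 .
\]
This bounds $\Prob[\Omega^c]$, and also the moments of the last two quantities in the definition of $\Gamma$. For a Gaussian matrix $Z_1$ with at most $n/2$ columns, Proposition A.3 of \citet{HMT} implies $\Prob[\sqrt n/s_{\min}(Z_1)\ge t]\le(2e/t)^{n/2}$ for $t\ge2e$. Since $n\ge1/c_0$ is large, $\E\,\Gamma^{16}\le C$.

\subsection{Proof of Lemma~\ref{L:row}}

This is a leave-one-out computation, as in \citet{TB}. We may assume $d>m'$. Put $\pi_*=\pi_{m'+1}$, $M=\sum_{k\ne j}\pi_kz_kz_k^\T$ and $\Theta=\sum_{k\ne j}\min(\pi_k,\pi_*)$. Then $\Theta\ge m'\pi_*$ and $\Theta\ge\sum_{k>m'}\pi_k$.

Apply \eqref{eq:gram} with $t=1$ to the weights $\min(\pi_k,\pi_*)$, $k\ne j$. Its right side is at most $C(\sqrt{n\pi_*\Theta}+n\pi_*)$, which is at most $\Theta/2$ for large $C_0$. So with probability at least $1-2e^{-n}-1/10\ge1/2$, we have both $M\succeq(\Theta/2)I$ and $\|z_j\|^2\le10n$. On this event the squared distance equals
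\[
\min_{x\in\R^n}\big\{(1-\sqrt{\pi_j}\,z_j^\T x)^2+x^\T Mx\big\}=\frac{1}{1+\pi_jz_j^\T M^{-1}z_j}\ge\frac{1}{1+20n\pi_j/\Theta},
\]
which proves the lemma.

\end{document}
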